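\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Unstable manifolds of Hofer geodesics]{Unstable manifolds of Hofer geodesics on closed symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savelyev proved that on a monotone symplectic manifold a robust Ustilovsky geodesic of the positive Hofer length can be perturbed so that it has a local unstable manifold which is homotopically non-trivial relative to shorter paths. We prove this on every closed symplectic manifold, for the unperturbed geodesic and for all of its local unstable manifolds. Robustness is replaced by a level, read from the filtered Floer complex, up to which the unstable manifold survives. For closed geodesics this level is infinite, so that no hypothesis remains. For paths we show, on every manifold and in every index, that the level can be finite and exact. The non-triviality results extend to the two-sided Hofer length. The proof turns a family of paths into a single geodesic of index zero on the product of the manifold with a torus.
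\end{abstract}
\maketitle

\section{Introduction}

The positive Hofer length is a function on the space of paths with fixed ends in $\Ham(M,\omega)$, and one would like its critical points to account for topology in this space and in its sublevel sets. There is no useful gradient flow. However, at the geodesics studied by Ustilovsky \cite{Ust} the length is smooth and has finite Morse index, so each of them is the top of a small disk of shorter paths. The basic question is whether this disk can be pushed below the level of the geodesic. In index zero this asks whether the geodesic minimizes length in its homotopy class, and criteria for that are known in great generality \cite{MS, KL, Oh}.

The results in positive index are due to Savelyev. In \cite{S10} he treats circle actions on monotone manifolds for which the disk extends to a global cycle. The main theorem of \cite{S14} concerns a monotone manifold and a geodesic satisfying a Floer theoretic condition called robustness. It produces a nearby geodesic with a disk that cannot be pushed down. He suggests there that monotonicity is essential for the method, since abstract perturbations break the link with Hofer geometry on which his transversality argument rests. In \cite{S16} he treats closed geodesics without perturbing them when $M$ is a surface. In higher dimensions that argument needs a further assumption on the kernel of a Cauchy--Riemann operator.

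Here we remove monotonicity, the perturbation and the assumption on the kernel. We then ask whether robustness can be removed too. For closed geodesics it can. For paths it cannot, and we replace it by a sharp quantitative statement.

\subsection{The Hofer length and its geodesics}

Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n\geq2$. We fix a coefficient field $\F$, which has characteristic zero unless $M$ is monotone. Hamiltonian vector fields are defined by $\omega(X_H,\cdot)=-dH$. A smooth path $p:[0,1]\to\Ham(M,\omega)$ starting at $\id$ is generated by a unique Hamiltonian $H^p_t$ with mean zero for each $t$. Set
\[
L^+(p)=\int_0^1\max_M H^p_t\,dt,\qquad L(p)=\int_0^1\big(\max_M H^p_t-\min_M H^p_t\big)\,dt .
\]

\begin{definition}
A path $\gamma$ is an \textbf{Ustilovsky geodesic} if there is a point $x_{\max}$ which, for every $t\in[0,1]$, is the only maximum point of $H^\gamma_t$, and this maximum is non-degenerate.
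\end{definition}

Given such a $\gamma$, put $\phi=\gamma(1)$ and $c=L^+(\gamma)$. Let $\cP$ be the space of smooth paths from $\id$ to $\phi$ in the homotopy class of $\gamma$, with the $C^\infty$ topology. For $a\leq\infty$ put $\cP^{<a}=\{L^+<a\}$. The path $\gamma$ is a smooth critical point of $L^+$ on $\cP$, and its \emph{index} is the finite Morse index of the Hessian.

\begin{definition}
Let $\gamma$ have index $k$. A \textbf{local unstable manifold} at $\gamma$ is a smooth map $f:B^k\to\cP$ from the closed unit ball such that $f(0)=\gamma$ and $0$ is the only maximum point of $L^+\circ f$, the maximum being non-degenerate.
\end{definition}

Such maps exist. For $D>c$ they define classes $[f]\in\pi_k(\cP^{<D},\cP^{<c})$. For every $k\geq0$ we call $[f]$ \emph{trivial} if $f$ can be deformed into $\cP^{<c}$ through maps $(B^k,\partial B^k)\to(\cP^{<D},\cP^{<c})$.

Call $\gamma$ \emph{Floer non-degenerate} if its contractible $1$-periodic orbits are non-degenerate. It then has a Floer complex $(CF(\gamma),\partial)$ over $\F$, filtered by the action $\cA$, see Section \ref{sec.floer}. The point $x_{\max}$ with its constant capping is a generator $o_{\max}$ of action $c$. Following \cite{S14}, $\gamma$ is \emph{robust} if it is Floer non-degenerate and $o_{\max}$ has coefficient zero in every boundary.

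\begin{definition}\label{def.d}
The \textbf{survival level} of a Floer non-degenerate Ustilovsky geodesic is
\[
d(\gamma)=\inf\{\cA(y)\mid \partial y=o_{\max}+e \text{ for some $e$ with }\cA(e)<c\},\qquad \inf\emptyset=\infty .
\]
For a degenerate $\gamma$, let $d(\gamma)$ be the supremum of $\limsup_j d(\gamma_j)$ over all sequences of Floer non-degenerate Ustilovsky geodesics $\gamma_j$ which have the same index as $\gamma$ and converge to $\gamma$ in $C^\infty$. The end points $\gamma_j(1)$ may vary.
\end{definition}

This number does not depend on the auxiliary choices in the Floer complex, by property (F1) below.

\subsection{Statement of the main results}

\begin{theorem}\label{thm.main}
Let $(M,\omega)$ be any closed symplectic manifold, $\gamma$ an Ustilovsky geodesic of index $k$, and $f$ any local unstable manifold at $\gamma$. If $c<D\leq d(\gamma)$, then $[f]\in\pi_k(\cP^{<D},\cP^{<c})$ is non-trivial. For $k\geq2$, moreover,
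\[
0\neq[f]\in\pi_k(\cP^{<D},\cP^{<c})\otimes\F ,
\]
where the group is abelianized if $k=2$.
\end{theorem}

The next result says how large $D$ can be taken.

\begin{theorem}\label{thm.values}
We have $d(\gamma)=\infty$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\gamma$ is robust;
\item[(b)] $\gamma$ is closed, that is, $\phi=\id$;
\item[(c)] $\gamma$ is generated by an autonomous Morse function whose flow lies in a compact torus of $\Ham(M,\omega)$.
\end{enumerate}
In addition:
\begin{enumerate}
\item[(d)] $d(\gamma)>c$ whenever $1$ is not an eigenvalue of $d\phi(x_{\max})$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor.global}
Let $\gamma$ be a robust or closed Ustilovsky geodesic of index $k$ on any closed symplectic manifold, and take $\F=\mathbb{Q}$. Every local unstable manifold at $\gamma$ is non-trivial in $\pi_k(\cP,\cP^{<c})$, and rationally non-trivial if $k\geq2$. If $k=0$, then $\gamma$ minimizes $L^+$ in its homotopy class.
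\end{corollary}

The statements in \cite{S14, S16} use a sublevel set $\{L^+\leq E\}$ with $E<c$ that contains $f(\partial B^k)$. This set lies in $\cP^{<c}$, so non-triviality for our pair implies non-triviality for those pairs. Thus the corollary contains the main theorem of \cite{S14}, with no perturbation, and extends the theorem of \cite{S16} on closed geodesics to all dimensions. Part (d) gives a conclusion with no global hypothesis: if the end points are not conjugate, the disk cannot be pushed down without first raising its length by a definite amount.

It is natural to hope that $D=\infty$ is allowed for every geodesic. This fails everywhere, and the bound in Theorem \ref{thm.main} is optimal.

\begin{theorem}\label{thm.sharp}
For every $(M,\omega)$ and every $k\geq0$ there is a Floer non-degenerate Ustilovsky geodesic $\gamma$ of index $k$, with $c<d(\gamma)<\infty$, such that for every local unstable manifold $f$ and every $D>c$,
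\[
[f]\in\pi_k(\cP^{<D},\cP^{<c})\text{ is non-trivial}\iff D\leq d(\gamma).
\]
\end{theorem}

Finally we pass to the Hofer length $L$ itself. Suppose that $H^\gamma_t$ also has a unique, fixed, non-degenerate minimum point $x_{\min}$. Then $\gamma$ is a smooth critical point of $L$, and we define its index and local unstable manifolds using $L$. Let $\widehat\gamma=\gamma\times\gamma$, a path in $\Ham(M\times M,\omega\oplus-\omega)$.

\begin{theorem}\label{thm.two}
For such a $\gamma$, Theorem \ref{thm.main} holds with $L$ in place of $L^+$ and $d(\widehat\gamma)$ in place of $d(\gamma)$. We have $d(\widehat\gamma)=\infty$ if $\gamma$ is robust for both $\omega$ and $-\omega$, or is as in (b) or (c). We have $d(\widehat\gamma)>L(\gamma)$ if $x_{\max}$ and $x_{\min}$ are non-degenerate fixed points of $\phi$.
\end{theorem}

\begin{remark}
We do not claim that $d(\gamma)$ is the exact threshold for every geodesic. Nor do we prove non-triviality in the relative homology of $\cP$, since the argument needs families which extend over a torus.
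\end{remark}

\subsection{Outline of the argument}

A deformation of $f$ to shorter paths can be placed inside a family $p_b$ of paths, with $b$ in a torus $T^m$. Savelyev's method counts holomorphic sections in such a family. We instead make $b$ a coordinate with a conjugate momentum, as in the familiar suspension construction, and obtain one Hamiltonian on $M\times T^{2m}$. We subtract from it a Morse function $\lambda(b)$ which lies slightly above $L^+(p_b)$ and touches it only at $\gamma$. The $k$ directions in which $\gamma$ can be shortened are cancelled by the $k$ descending directions of $\lambda$, and the result is a geodesic of \emph{index zero}.

For such a geodesic the maximum is the leading term of a Floer cycle. This rests on a single constant solution, which is regular before any perturbation is made. On the other hand all the paths $p_b$ have the same end point, so the time one map upstairs is a product. The K\"unneth formula converts the cycle into a filtered chain map from the Morse complex of $\lambda$ to $CF(\gamma)$, sending the point $\gamma$ to $o_{\max}$ plus lower terms. A deformation of $f$ below the level $D$ therefore kills $o_{\max}$ below the level $D$. No parametric Floer theory is used.

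\section{Preliminaries and notation}

\subsection{The Floer chain complex}\label{sec.floer}

Let $(X,\Omega)$ be a closed symplectic manifold and $K$ a Floer non-degenerate Hamiltonian on $[0,1]\times X$. We make Hamiltonians periodic by a fixed reparametrization of time. This changes no length, action or index, and we suppress it.

The generators of $CF(K)$ are the contractible $1$-periodic orbits $x$ with a capping disk $w$. Cappings of equal area and Chern number are identified. The action is
\[
\cA(x,w)=\int_0^1K_t(x(t))\,dt-\int w^*\Omega .
\]
The degree $\mu$ is the Conley--Zehnder index, normalized to be the Morse index at the critical points of a $C^2$-small Morse function. A constant orbit has its constant capping unless we say otherwise. A chain is an $\F$-linear combination of generators with finitely many terms above each level, and its action is the largest action of a term. We write ``$x+{}$lower'' for $x+e$ with $\cA(e)<\cA(x)$.

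A \emph{leading term isomorphism} is a chain isomorphism, compatible with infinite sums, of the form $x\mapsto a_xx'+{}$lower. Here $a_x\neq0$, and $x\mapsto x'$ is a bijection of generators which preserves differences of actions and of degrees. We use the following standard properties.

\begin{enumerate}
\item[(F1)] The differential has degree $-1$ and commutes with recapping. If $y$ occurs in $\partial x$, there is a Floer trajectory from $x$ to $y$, possibly broken and with sphere bubbles, of energy $\cA(x)-\cA(y)>0$. Different auxiliary choices give complexes related by a leading term isomorphism with $x'=x$.
\item[(F2)] A homotopy of Hamiltonians defines a degree preserving continuation chain map. A matrix coefficient vanishes if the corresponding compactified moduli space is empty. It is non-zero if that space is a single regular solution.
\item[(F3)] If $K$ and $K'$ have the same time one map and a common constant orbit $q$, there is a leading term isomorphism $CF(K)\to CF(K')$ with $q'=q$. It is induced by the loop $\phi^t_{K'}\circ(\phi^t_K)^{-1}$.
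\item[(F4)] For $K\oplus K'$ on a product $X\times X'$, up to a leading term isomorphism which is the identity on generators, the differential is $\partial(x\otimes x')=\partial x\otimes x'\pm x\otimes\partial x'$. Here $x\otimes x'$ is the product capped orbit, and actions and degrees add.
\item[(F5)] If $G$ is a Morse function and $\epsilon>0$ is small, then $CF(\epsilon G)$ is related to the Morse complex of $\epsilon G$ by a leading term isomorphism which is the identity on generators. The Morse differential is extended so as to preserve cappings.
\end{enumerate}

On monotone manifolds these facts are classical over any field \cite{Sal, Sei}, and if $M$ is monotone then so are all the products used below. On general closed manifolds they hold in characteristic zero by virtual techniques \cite{FO, LT, Par}. In that generality we quote (F1), (F3) and (F4) from \cite{U11} and \cite[proof of Theorem 1.4]{U13}, (F2) from \cite{Oh, Var}, and (F5) from \cite{FO, LT}. Virtual techniques enter this paper only through these five statements.

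We also need a standard energy estimate.

\begin{lemma}\label{lem.energy}
Let $H^j\to H$ in $C^\infty$, with each $H^j$ Floer non-degenerate, and let $q$ be a constant orbit of all of them. Let $U$ be a closed Darboux ball centered at $q$ which contains no other $1$-periodic orbit of $H$. Define $CF(H^j)$ with a convergent sequence of almost complex structures. Then there is $\hbar>0$ with the following property for all large $j$. If $q$ occurs in $\partial x$ for a generator $x$ with $\cA(x)<\cA(q)+\hbar$, then $x$ is an orbit in $U$, capped in $U$.
\end{lemma}

\begin{proof}
Otherwise (F1) gives, along a subsequence, trajectories which end at $q$, are not contained in $U$, and have energies tending to $0$. For large $j$ they have no sphere bubbles, and no orbit of $H^j$ contained in $U$ meets $\partial U$. Let $u_j$ be the last cylinder not contained in $U$. Translate it so that $u_j([0,\infty)\times S^1)\subset U$ and $u_j(0,\cdot)$ meets $\partial U$. There is too little energy for bubbling, so a subsequence converges locally to a solution of energy zero. This is a $1$-periodic orbit of $H$ which lies in $U$ and meets $\partial U$, a contradiction.
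\end{proof}

\subsection{The length near a geodesic}

Let $p_b$ be a smooth family in $\cP$, with normalized Hamiltonians $H^b$. Let $G_t$ be the normalized Hamiltonian of the vector field $\partial_bp_b(t)\circ p_b(t)^{-1}$. Variation of constants gives $\frac{d}{dt}(G_t\circ p_b(t))=(\partial_bH^b_t)\circ p_b(t)$. Since $G_0=G_1=0$,
\begin{equation}\label{eq.var}
\int_0^1(\partial_bH^b_t)(p_b(t)x)\,dt=0\qquad\text{for all }x\in M .
\end{equation}

Take Darboux coordinates centered at $x_{\max}$. For $p$ near $\gamma$, the curve $v(t)=p(t)x_{\max}$ is a based loop in these coordinates and a $1$-periodic orbit of $H^p$. By \eqref{eq.var} its action does not depend on $p$, so it equals $c$. Hence
\begin{equation}\label{eq.length}
L^+(p)-c=\frac12\int_0^1\omega(v,\dot v)\,dt+\int_0^1\big(\max_MH^p_t-H^p_t(v(t))\big)\,dt .
\end{equation}
Let $S_t>0$ be minus the Hessian of $H^\gamma_t$ at $x_{\max}$, and $S_t^{-1}$ the dual quadratic form. The differential of $H^p_t$ at $v(t)$ is $\omega(\cdot,\dot v)$. So \eqref{eq.length} recovers Ustilovsky's formula \cite{Ust}: $\gamma$ is critical, and the Hessian of $L^+$ is the pull-back of
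\[
Q(v)=\int_0^1\Big(\omega(v,\dot v)+S_t^{-1}\big(\omega(\cdot,\dot v)\big)\Big)\,dt
\]
under the surjection from $T_\gamma\cP$ to based loops in $T_{x_{\max}}M$. The index $k$ of $\gamma$ is therefore that of $Q$. Savelyev's index theorem \cite{S13} says, in our grading, that if $x_{\max}$ is a non-degenerate fixed point then
\begin{equation}\label{eq.index}
\mu(o_{\max})=2n+k .
\end{equation}

\begin{lemma}\label{lem.sameindex}
Let $\gamma_j\to\gamma$ be Ustilovsky geodesics with the same point $x_{\max}$ and with $S^j_t\leq S_t$. Then $\gamma_j$ has index $k$ for large $j$.
\end{lemma}

\begin{proof}
We have $Q_j\geq Q$, so the index is at most $k$. A $k$-dimensional negative subspace for $Q$ is negative for $Q_j$ when $j$ is large.
\end{proof}

\begin{lemma}\label{lem.unique}
Up to a reflection of $B^k$, any two local unstable manifolds at $\gamma$ are homotopic as maps $(B^k,\partial B^k)\to(\{L^+\leq c\},\cP^{<c})$.
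\end{lemma}

\begin{proof}
Work in a chart of $\cP$ centered at $\gamma$, and let $A_0,A_1$ be the differentials at $0$ of the two maps $f_0,f_1$. On the span $E$ of their images the Hessian has index $k$. The space of linear maps $\R^k\to E$ on which the Hessian is negative definite retracts onto the isomorphisms from $\R^k$ to a maximal negative subspace. So after a reflection $A_0$ and $A_1$ are joined by a path $A_s$ in this space. The maps $A_s+(1-s)(f_0-A_0)+s(f_1-A_1)$ give the required homotopy on a small ball. Each $f_i$ is homotopic to its restriction to that ball by radial shrinking.
\end{proof}

\section{The proofs}

We begin with the index zero statement. It is essentially contained in \cite{KL, Oh}, and we give the proof in the form we need.

\begin{lemma}\label{lem.zero}
Let $K$ be a Floer non-degenerate Hamiltonian on a closed manifold $X$. Suppose that each $K_t\leq0$ vanishes only at a point $q$, where its Hessian is negative definite, and that $\mu(q)=\dim X$. Then $CF(K)$ contains a cycle $q+{}$lower, of degree $\dim X$.
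\end{lemma}

\begin{proof}
Choose a Morse function $G\leq0$ vanishing only at $q$. For small $\epsilon>0$ we have $K_t\leq2\epsilon G$. By (F5), the fundamental Morse cycle gives a cycle $z_0=q+{}$lower in $CF(\epsilon G)$. Continue it to $CF(K)$ along $K^s=\epsilon G+\beta(s)(K-\epsilon G)$, where $\beta$ increases from $0$ to $1$. Then $\partial_sK^s\leq0$, and a solution $u$ from $x^-$ to $x^+$ satisfies
\begin{equation}\label{eq.energy}
\cA(x^+)=\cA(x^-)-E(u)+\iint(\partial_sK^s)(u)\,ds\,dt\leq\cA(x^-)-E(u).
\end{equation}
So the lower terms of $z_0$ go to chains of negative action, and $q$ goes to a chain of action at most $0$. A term of action $0$ can come only from a solution of energy zero. Such a solution has no breaks or bubbles and is independent of $s$, so it is the constant solution at $q$.

This solution is regular. Its linearized operator has index $0$, because $q$ has degree $\dim X$ at both ends. An element of the kernel is a decaying solution of the continuation equation on $T_qX$ for the quadratic parts of the $K^s$. These are non-increasing in $s$, so \eqref{eq.energy} applied on $T_qX$ shows that the element has energy zero, and hence vanishes. By (F2), a non-zero multiple of the image of $z_0$ is the required cycle. (In the classical setting, transversality for the other solutions is achieved away from $q$, keeping $\partial_sK^s\leq0$.)
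\end{proof}

The following proposition is the core of the paper.

\begin{proposition}\label{prop.torus}
Let $\gamma$ be an Ustilovsky geodesic of index $k$. Let $p:T^m\to\cP$ be a smooth family with $p_{b_0}=\gamma$, and put $\ell=L^+\circ p$. Let $\iota:B^k\to T^m$ be a smooth map such that $\iota(0)=b_0$ and $p\circ\iota$ is a local unstable manifold. If $c<D\leq d(\gamma)$, then
\[
0\neq[\iota]\in H_k(\{\ell<D\},\{\ell<c\};\F).
\]
\end{proposition}

\begin{proof}
Suppose that $[\iota]=0$. Until Step 5 we assume that $\gamma$ is Floer non-degenerate.

\smallskip\noindent
\emph{Step 1: a Morse function above the length.}
Let $H^b$ generate $p_b$, and put $h_t(b)=\max_MH^b_t$. This function is continuous, and smooth for $b$ near $b_0$. Fix a smooth $\nu\geq0$ on $T^m$ which vanishes only at $b_0$ and has positive definite Hessian there. For $\epsilon>0$ choose a smooth function $\lambda_t(b)$ with
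\begin{equation}\label{eq.lambda}
\lambda_t=h_t+\epsilon\nu\ \text{ near }b_0,\qquad h_t+\tfrac12\epsilon\nu\leq\lambda_t\leq h_t+2\epsilon\nu\ \text{ everywhere},
\end{equation}
and put $\lambda=\int_0^1\lambda_t\,dt$.

The Hessian of $\ell$ at $b_0$ has index at least $k$ because of $\iota$, and at most $k$ because $\gamma$ has index $k$. So for small $\epsilon$ the point $b_0$ is a non-degenerate critical point of $\lambda$, of index $k$ and value $c$. For small $\epsilon$, also, $0$ is the only maximum point of $\lambda\circ\iota$, the maximum is non-degenerate, and $[\iota]=0$ in $H_k(\{\lambda<D\},\{\lambda<c\};\F)$. The last statement holds because singular chains have compact support. By a generic choice away from $b_0$, we arrange that $\lambda$ is Morse and has no other critical point of value $c$.

The group $H_k(\{\lambda<D\},\{\lambda<c\};\F)$ is computed by the critical points with values in $[c,D)$, and $[\iota]$ corresponds to $\pm b_0$. So the Morse complex $CM(\lambda)$ has a chain $w$ of degree $k+1$ with
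\begin{equation}\label{eq.w}
\partial w=b_0+\text{lower},\qquad\lambda(w)<D .
\end{equation}

\smallskip\noindent
\emph{Step 2: one Hamiltonian for the whole family.}
Let $\kappa\leq0$ be a Morse function on a second copy of $T^m$, with coordinate $\xi$, vanishing only at $0$. Give $T^{2m}$ the form $R\sum db_i\wedge d\xi_i$, and put $V(b,\xi)=\kappa(\xi)-\lambda(b)$. The Floer theory of $V$ is that of $V/R$ for the standard form, with actions multiplied by $R$. We fix $R$ so large that (F5) applies to $V$. Let $\chi^t$ be the flow of $V$, and let
\[
\psi^t(b,\xi)=(b,\xi-tR^{-1}d\lambda(b))
\]
be the flow of $-\lambda$.

On $X=M\times T^{2m}$ consider $K'_t(x,b,\xi)=H^b_t(x)-\lambda_t(b)$. Its flow is
\[
\alpha_t(x,b,\xi)=\Big(p_b(t)x,\ b,\ \xi+R^{-1}\int_0^t\big((\partial_bH^b_s)(p_b(s)x)-d\lambda_s(b)\big)\,ds\Big).
\]
By \eqref{eq.var}, $\alpha_1=\phi\times\psi^1$. Therefore the path
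\[
\theta_t=\alpha_t\circ\big(\id\times(\psi^{-t}\circ\chi^t)\big)
\]
ends at $\phi\times\chi^1$, and in particular is Floer non-degenerate. The path $\psi^{-t}\circ\chi^t$ is generated by $\kappa\circ\psi^t$. So $\theta$ is generated by
\[
K_t=K'_t+K''_t,\qquad K''_t=\kappa\circ\psi^t\circ\mathrm{pr}_{T^{2m}}\circ\alpha_t^{-1}.
\]

\smallskip\noindent
\emph{Step 3: this is a geodesic of index zero.}
Let $\Sigma=\{x_{\max}\}\times\{b_0\}\times T^m$ and $q=(x_{\max},b_0,0)$. Write $K'_t=(H^b_t-h_t)+(h_t-\lambda_t)$. By \eqref{eq.lambda}, $K'_t\leq0$, its zero set is $\Sigma$, and the kernel of its Hessian along $\Sigma$ is $T\Sigma$. In particular $\alpha_t$ fixes $\Sigma$ pointwise. So does $\id\times\psi^t$, since $d\lambda(b_0)=0$. Hence $K''_t$, which is everywhere non-positive, restricts to $\kappa$ on $\Sigma$. It follows that $K_t\leq0$ vanishes only at $q$, with negative definite Hessian there.

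The Hamiltonian $H^\gamma\oplus V$ has the same time one map as $K$. The two flows differ by the loop
\[
\theta_t\circ(\gamma(t)\times\chi^t)^{-1}=\alpha_t\circ(\gamma(t)\times\psi^t)^{-1},
\]
which fixes $q$. By the formula for $\alpha_t$, the differential of this loop at $q$ preserves the flag
\[
T\Sigma\subset T\Sigma\oplus T_{x_{\max}}M\subset T_qX
\]
and is the identity on the successive quotients. The symplectic maps with this property form a unipotent, hence contractible, group. So $q$ has the same degree for $K$ and for $H^\gamma\oplus V$. By \eqref{eq.index} this degree is
\[
(2n+k)+(m-k)+m=\dim X .
\]
Lemma \ref{lem.zero} now gives a cycle $q+{}$lower in $CF(K)$.

\smallskip\noindent
\emph{Step 4: the chain map.}
The action of $q$ is $0$ for $K$, and is $c-\lambda(b_0)=0$ for $H^\gamma\oplus V$. Apply (F3), (F4) and (F5), and rescale. We obtain a homogeneous cycle
\[
o_{\max}\otimes b_0^*\otimes0+(\text{terms of negative action})\ \in\ CF(\gamma)\otimes CM(-\lambda)\otimes CM(\kappa).
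\]
Here $b^*$ denotes a critical point $b$ of $\lambda$, regarded as a generator of $CM(-\lambda)$ of action $-\lambda(b)$. The point $0$ has top degree in $CM(\kappa)$, so it occurs in no boundary. The coefficient of $0$ in our cycle is therefore a cycle
\[
\sum_bz_b\otimes b^*\in CF(\gamma)\otimes CM(-\lambda).
\]
Now $CM(-\lambda)$ is dual to $CM(\lambda)$. So the cycle condition says that the linear map
\[
\Psi:CM(\lambda)\to CF(\gamma),\qquad\Psi(b)=z_b,
\]
commutes with the differentials up to a sign depending only on the degree. The action bounds say that
\[
\cA(\Psi(b))\leq\lambda(b),\qquad\Psi(b_0)=o_{\max}+\text{lower}.
\]
Applying $\Psi$ to \eqref{eq.w} gives a chain $y=\pm\Psi(w)$ with $\partial y=o_{\max}+{}$lower and $\cA(y)<D$. This contradicts $D\leq d(\gamma)$.

\smallskip\noindent
\emph{Step 5: degenerate geodesics.}
Write $\iota=\partial\sigma+\tau$, with singular chains $\sigma$ in $\{\ell<D\}$ and $\tau$ in $\{\ell<c\}$. Choose $D'\in(c,D)$ such that $\sigma$ lies in $\{\ell<D'\}$. By Definition \ref{def.d} there are Floer non-degenerate Ustilovsky geodesics $\gamma_j\to\gamma$ of index $k$ with $d(\gamma_j)>D'$. Put
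\[
p^j_b(t)=p_b(t)\,\gamma(t)^{-1}\gamma_j(t),\qquad\ell_j=L^+\circ p^j .
\]
These paths end at $\gamma_j(1)$, and $p^j_{b_0}=\gamma_j$. We have $\ell_j\to\ell$ uniformly, and in $C^2$ near $b_0$, and $b_0$ is critical for $\ell_j$. So for large $j$ the map $p^j\circ\iota$ is a local unstable manifold at $\gamma_j$. For large $j$, moreover, $L^+(\gamma_j)<D'$, the chain $\sigma$ lies in $\{\ell_j<D'\}$, and $\tau$ lies in $\{\ell_j<L^+(\gamma_j)\}$. This contradicts the case already proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $\Pi$ be the space of continuous paths in $\cP$ starting at $\gamma$. Let $e:\Pi\to\cP$ be the end point map, and put $\Pi^{<a}=e^{-1}(\cP^{<a})$. Lift $f$ to $\tilde f(u)=(s\mapsto f(su))$. Since $e$ is a fibration, it identifies the relative homotopy of $(\Pi^{<D},\Pi^{<c})$ with that of $(\cP^{<D},\cP^{<c})$. If either assertion of the theorem fails, the Hurewicz image of $\tilde f$ in $H_k(\Pi^{<D},\Pi^{<c};\F)$ is therefore zero.

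A singular null-homology involves finitely many simplices. So there are a finite complex $W\subset\R^r$ and maps $g:B^k\to W$ and $\Phi:W\to\Pi^{<D}$ such that $\Phi\circ g=\tilde f$ and $g$ is null-homologous in $(W,\Phi^{-1}(\Pi^{<c}))$. Consider the compact subset
\[
Z=\big(B^k\times B^r\times[-1,0]\big)\cup\{((1-s)u,\,sg(u),\,s)\}\cup\big(\{0\}\times W\times\{1\}\big)
\]
of $\R^k\times\R^r\times\R$, where $u\in B^k$ and $s\in[0,1]$. It is a box joined to $W$ by the mapping cylinder of $g$. Map $Z$ to $\Pi^{<D}$ by $\tilde f(u)$ on the first two pieces, $u$ being the first coordinate on the box, and by $\Phi$ on the third. The disk $\iota(u)=(u,0,-\frac12)$ is null-homologous in $Z$ relative to the preimage of $\Pi^{<c}$, since it slides along the cylinder to $g$.

Embed $Z$ in $T^m$, $m=k+r+1$, by scaling. The Fr\'echet manifold $\cP$ is an absolute neighborhood retract \cite{Pal}, and hence so is $\Pi$. Being contractible, $\Pi$ is an absolute retract, so our map extends from $Z$ to $T^m$. Composing with $e$ gives a continuous family $p:T^m\to\cP$, smooth near $b_0=\iota(0)$, with $p\circ\iota=f$. Approximate it by a smooth family which is unchanged near $b_0$. If the approximation is close enough, then $p\circ\iota$ is still a local unstable manifold, and $[\iota]=0$ in $H_k(\{\ell<D\},\{\ell<c\};\F)$. This contradicts Proposition \ref{prop.torus}.
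\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.values} and Corollary \ref{cor.global}]
Part (a) is immediate from the definitions.

(b) Choose a Morse function $G$ of mean zero whose only global minimum is $x_{\max}$, and put $\gamma_j(t)=\gamma(t)\circ\phi^t_{G/j}$. This path is generated by $H^\gamma_t+j^{-1}G\circ\gamma(t)^{-1}$. For large $j$ it is an Ustilovsky geodesic with $S^j_t\leq S_t$, so it has index $k$ by Lemma \ref{lem.sameindex}. Its end point is $\phi^1_{G/j}$. By (F3) and (F5), $CF(\gamma_j)$ is related to the Morse complex of $G/j$ by a leading term isomorphism under which $o_{\max}$ corresponds to the global minimum.

Suppose that $\partial y=x_{\max}+{}$lower in the Morse complex, and take the part of this equation with constant capping. No critical point lies below $x_{\max}$, so this part says that $x_{\max}$ is a boundary in the ordinary Morse complex. That is impossible, since it represents the class of a point. Thus $d(\gamma_j)=\infty$, and $d(\gamma)=\infty$.

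(c) Let $H$ be the Morse function, and let $\gamma_j$ be generated by $\tau_jH$, where $\tau_j$ increases to $1$. A torus action on $M$ has finitely many isotropy groups. So for generic $\tau_j$ the fixed points of $\gamma_j(1)$ are the critical points of $H$, and they are non-degenerate. The linearization at each of them is unitary, so $\det(1-d\gamma_j(1))>0$ there. All generators of $CF(\gamma_j)$ therefore have the same parity, and the differential vanishes. Lemma \ref{lem.sameindex} applies again, so $d(\gamma)=\infty$.

(d) Choose a closed Darboux ball $U$ around $x_{\max}$ which contains no other $1$-periodic orbit. Choose Floer non-degenerate geodesics $\gamma_j\to\gamma$ by perturbing the Hamiltonian outside $U$, taking $\gamma_j=\gamma$ if $\gamma$ is already non-degenerate. They have index $k$. The only orbit in $U$, capped in $U$, is $o_{\max}$, which does not occur in its own differential. So Lemma \ref{lem.energy} gives $d(\gamma_j)\geq L^+(\gamma_j)+\hbar$ for large $j$, and hence $d(\gamma)\geq c+\hbar$.

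The corollary is Theorem \ref{thm.main} with $D=\infty$, in cases (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}]
Write $k=2n(a-1)+r$, with integers $a\geq1$ and $0\leq r<2n$. Take a Darboux chart in $\C^n$, with real coordinates $x_1,\dots,x_{2n}$, and a closed ball $U$ in it centered at $0$. The function $-\pi a|x|^2$ generates the loop $\rho_t=e^{-2\pi iat}$. For $0\leq\delta\leq1$ put
\[
G_\delta(x)=\epsilon\Big(\frac{\delta x_1^2}{2}-\frac{x_1^3}{3}-\sum_{i=2}^{r+1}x_i^2+\sum_{i=r+2}^{2n}x_i^2\Big).
\]
Extend $-\pi a|x|^2$ from a neighborhood of $U$ to a function on $M$ whose only maximum point is $0$. Add $G_\delta\circ\rho_t^{-1}$, cut off outside $U$. We fix $\epsilon>0$ small, independently of $\delta$. The result is a Hamiltonian $H^\delta_t$ which is strictly concave on $U$ and has $0$ as its only maximum point.

\smallskip\noindent
\emph{The lower bound for $d$.}
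In $U$ the flow is $\rho_t\circ\phi^t_{G_\delta}$. Since $G_\delta$ is $C^2$-small, the $1$-periodic orbits contained in $U$ are the curves $\rho_t(x)$ with $x$ critical for $G_\delta$. For $\delta=0$ the only one is $0$. For small $\delta>0$ there are two, through $0$ and through $(\delta,0,\dots,0)$, and both are non-degenerate. With its capping in $U$, the second has action greater than the first by $\epsilon\delta^3/6$.

For $\delta>0$, make $H^\delta$ Floer non-degenerate by a perturbation outside $U$ which tends to $0$ with $\delta$. Let $\gamma$ be the resulting geodesic. The point $0$ has Morse index $r$ for $G_\delta$, and the loop $\rho_t$ adds $2na$ to the degree. So $\mu(o_{\max})=2na+r$, and $\gamma$ has index $k$ by \eqref{eq.index}. Apply Lemma \ref{lem.energy} along a sequence $\delta\to0$. For small $\delta$ in this sequence it gives
\begin{equation}\label{eq.lower}
d(\gamma)\geq c+\epsilon\delta^3/6 .
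\end{equation}

\smallskip\noindent
\emph{A family of paths.}
For small $v\in\C^n$, let $\tau_v$ be the time one map of $\omega(x,v)$, cut off outside $U$. Near $0$ it is the translation by $v$. A $C^1$-small based loop $v(t)$ then gives a path $p_v(t)=\tau_{v(t)}\circ\gamma(t)$ in $\cP$. Near $0$ its Hamiltonian is $H^\delta_t(x-v)+\omega(x,\dot v)$, up to a function of $t$, and the maximum is attained there. So \eqref{eq.length} becomes
\[
L^+(p_v)-c=\frac12\int_0^1\omega(v,\dot v)\,dt+\int_0^1\max_{y\in U}\big(H^\delta_t(y)+\omega(y,\dot v)\big)\,dt .
\]
This is Clarke's dual action functional \cite{Eke}. Variations by loops of translations go back to \cite{Ust}; see also \cite{KS}.

For small $z,w_1,\dots,w_{a-1}\in\C^n$, put $w(t)=\sum_{l=1}^{a-1}w_le^{2\pi ilt}$, and define $v$ by
\[
v(0)=0,\qquad\dot v=2\pi ia\,\rho_t\,(z+w(t)).
\]
The right side has mean zero, so $v$ is a loop. Put $G^\sharp(z)=\max_{y\in U}\big(G_\delta(y)-\pi a|y-z|^2\big)$. Completing the square shows that the maximum in the formula for $L^+(p_v)$ is $\pi a|z+w(t)|^2+G^\sharp(z+w(t))$. The Fourier series of $v$ gives
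\[
\frac12\int_0^1\omega(v,\dot v)\,dt=-\pi a|z|^2-\pi\sum_{l=1}^{a-1}\frac{a^2}{a-l}|w_l|^2 .
\]
Adding, we get
\[
L^+(p_v)-c=-\pi a\sum_{l=1}^{a-1}\frac{l}{a-l}|w_l|^2+\int_0^1G^\sharp(z+w(t))\,dt .
\]
Near $0$ the function $G^\sharp$ is smooth, with Hessian $O(\epsilon)$, and $w(t)$ has mean zero. So the right side is at most $G^\sharp(z)-\sum|w_l|^2$.

Now take $z=x-\nabla G_\delta(x)/2\pi a$. By concavity the maximum defining $G^\sharp(z)$ is attained at $y=x$, so $G^\sharp(z)\leq G_\delta(x)$. We have constructed a smooth family $p(x,w)$ with $p(0,0)=\gamma$ and
\[
L^+(p(x,w))\leq c+G_\delta(x)-\sum|w_l|^2 .
\]
It is defined on a neighborhood of $(0,0)$ that does not depend on $\delta$.

\smallskip\noindent
\emph{The null-homotopy.}
Set $x_1=s$ and $x_i=0$ for $i>r+1$. The remaining variables form a vector $u=(x_2,\dots,x_{r+1},w_1,\dots,w_{a-1})\in\R^k$. For $|u|\leq\delta$ and $0\leq s\leq2\delta$ we obtain paths $f_s(u)$ with
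\[
L^+(f_s(u))\leq c+\epsilon\big(\tfrac12\delta s^2-\tfrac13s^3-|u|^2\big).
\]
Thus $f_0$, after rescaling the ball, is a local unstable manifold. The right side is at most $c+\epsilon\delta^3/6$, and it is less than $c$ when $|u|=\delta$ or $s=2\delta$. So $[f_0]$ is trivial for every $D>c+\epsilon\delta^3/6$. By Lemma \ref{lem.unique} the same holds for every local unstable manifold. Theorem \ref{thm.main} then forces equality in \eqref{eq.lower}, and gives non-triviality for $D\leq d(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.two}]
The path $\widehat p=p\times p$ is generated by $H^p_t(x)-H^p_t(y)$, so $L^+(\widehat p)=L(p)$. Thus $\widehat\gamma$ is an Ustilovsky geodesic with maximum point $(x_{\max},x_{\min})$. The Hessian of $L^+$ at $\widehat\gamma$ and the Hessian of $L$ at $\gamma$ are pull-backs of the same form, namely the sum of the forms $Q$ at the two extrema. In both cases the map to pairs of based loops is onto, because $x_{\max}\neq x_{\min}$. So the indices agree.

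Hence $p\mapsto\widehat p$ takes local unstable manifolds for $L$ to local unstable manifolds for $L^+$, and sublevel sets to sublevel sets. The first assertion follows from Theorem \ref{thm.main} on $M\times M$.

Conditions (b), (c) and (d) of Theorem \ref{thm.values} pass to $\widehat\gamma$ under the stated hypotheses. Suppose finally that $\gamma$ is robust for $\omega$ and for $-\omega$. By (F1), no recapping of either extremum occurs in a boundary of the corresponding complex. So their product occurs in no boundary for the differential in (F4), and $d(\widehat\gamma)=\infty$.
\end{proof}

\end{document}
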